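# The Maximum Dimension of Interval Orders with Two Lengths and of Split Semiorders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiorders, the orders represented by intervals of one common length, have dimension at most three by a theorem of Rabinovitch. We determine the exact counterpart of this theorem for two generalizations of semiorders.

Keller, Trenk, and Young asked how large the dimension can be when two positive lengths are allowed, and Biró and Wan gave the upper bound five. We show that five is the answer, and that it is attained for every sufficiently large ratio of the lengths.

Fishburn and Trotter proved that split semiorders have dimension at most six and that some of them have semiorder dimension at least three. We show that every split semiorder is the intersection of one semiorder and three linear orders. We also construct a split semiorder of dimension six and semiorder dimension four. Hence, the maxima of these two parameters are exactly six and four.

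## 1 Introduction

The *dimension* of a partially ordered set (a *poset*) is the least number of linear orders whose intersection is the given order. It was introduced by Dushnik and Miller in 1941 [4].

A poset is an *interval order* if its elements can be represented by closed real intervals so that $x\prec y$ exactly when the interval of $x$ lies entirely to the left of the interval of $y$. Interval orders have unbounded dimension (Bogart, Rabinovitch, and Trotter, 1976 [2]), although it grows very slowly with their height (Füredi, Hajnal, Rödl, and Trotter, 1991 [7]).

An interval order is a *semiorder* if it has a representation in which all intervals have the same length. Rabinovitch proved in 1978 [12] that the maximum dimension of a semiorder is three. It is natural to ask how this value changes when the definition is slightly relaxed.

One relaxation is to allow a second length. Keller, Trenk, and Young [9] showed that the bound three survives when the lengths are $0$ and $1$, and also when open and closed unit intervals are mixed. They asked for the bound when two positive lengths are allowed [9, Question 1]. They observed that it is at most eight and raised the possibility that it is four. Biró and Wan [1] improved the upper bound to five. We settle the question.

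**Theorem 1.** *The maximum dimension of an interval order representable with two interval lengths is five. Moreover, for every sufficiently large real $\rho$, there is an interval order of dimension five represented by intervals of lengths $1$ and $\rho$.*

In particular, two is the least number of lengths that can force the dimension above three, a number also asked for in [9].

Another relaxation keeps the unit length but gives every interval a splitting point. It was studied by Fishburn and Trotter [5, 6].

**Definition 1.** A poset $(X,\prec)$ is a *split semiorder* if there are maps $a,f\colon X\to\mathbb R$ with $a(x)\le f(x)\le a(x)+1$ such that
$$x\prec y\iff f(x)<a(y)\ \text{ and }\ a(x)+1<f(y).$$

Every semiorder is a split semiorder, but a split semiorder need not be an interval order. The *semiorder dimension* of a poset is the least number of semiorders whose intersection is the poset. It never exceeds the dimension.

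Fishburn and Trotter proved in 1997 [5] that split semiorders have dimension at most six, and they noted that some have semiorder dimension at least three. This places the maxima of both parameters between three and six. We are not aware of any later improvement. Our next two theorems determine both values.

**Theorem 2.** *Every split semiorder is the intersection of one semiorder and three linear orders.*

**Theorem 3.** *There is a split semiorder with dimension at least six and semiorder dimension at least four.*

Combined with Rabinovitch's theorem, Theorem 2 also recovers the upper bound six.

**Corollary 4.** *The maximum dimension of a split semiorder is six, and the maximum semiorder dimension is four.*

Throughout the paper, we split a real coordinate into a *column*, the number of whole interval lengths it contains, and a *row*, the remainder. For unit interval graphs, this is the bubble model of Heggernes, Meister, and Papadopoulos [8]. We pass from columns and rows to real endpoints as Kratochvíl, Masařík, and Novotná do [11].

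In our lower bounds, the number of columns is constant and the number of rows is large. Ramsey's theorem selects a few rows on which a hypothetical small realizer behaves uniformly. The use of Ramsey's theorem for the dimension of interval orders goes back to [2].

### 1.1 Preliminaries and Notation

All posets are finite and all order relations are strict. A *realizer* of $(X,\prec)$ is a family of linear orders $<_1,\dots,<_d$ whose intersection is $\prec$. Thus, each $<_e$ extends $\prec$, and for distinct $x,y$ with $x\not\prec y$ there is an index $e$ with $y<_e x$. We call the indices *colors*. Repeated orders are allowed, so a poset of dimension at most $d$ has a realizer with exactly $d$ colors.

We identify an element $x$ of an interval order with its interval $[\ell(x),r(x)]$, so $x\prec y$ means $r(x)<\ell(y)$. In particular, a semiorder is given by a real function $\psi$, with $x\prec y$ if and only if $\psi(x)+1<\psi(y)$.

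We rely on two classical results.

- **Rabinovitch's theorem [12].** Every semiorder has dimension at most three.
- **Ramsey's theorem.** For all $s,c,n$ there is an $N$ with the following property. If every $s$-element subset of a set of size at least $N$ receives one of $c$ labels, then some $n$-element set has the same label on all its $s$-element subsets.

## 2 Interval orders with two lengths

In this section, we prove Theorem 1. We first translate linear extensions into choices of points in the intervals. Then we describe the construction and show that it has no realizer with four colors.

### 2.1 Marking functions

A *marking* of a family of intervals is a function $p$ with $\ell(x)\le p(x)\le r(x)$ for every $x$. The following correspondence is known, see [10, 3].

**Lemma 5.** *A linear order on the elements of an interval order is a linear extension if and only if some marking is nondecreasing along it.*

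*Proof.* Given a linear extension $<$, put $p(x)=\max\{\ell(y): y\le x\}$. This function is nondecreasing and $p(x)\ge \ell(x)$. No $y\le x$ satisfies $x\prec y$, so $p(x)\le r(x)$.

Conversely, $x\prec y$ implies $p(x)<p(y)$ for every marking $p$. ∎

Consequently, a realizer with $d$ colors yields markings $p_1,\dots,p_d$ such that
$$\ell(y)\le r(x)\quad\Longrightarrow\quad p_e(y)\le p_e(x)\ \text{ for some color } e. \tag{1}$$

The upper bound in Theorem 1 is due to Biró and Wan. Its proof is short, so we include it.

**Lemma 6** ([1]). *An interval order represented with two lengths has dimension at most five.*

*Proof.* The intervals of each length form a semiorder. Take a realizer with three colors for each of these two classes, together with the corresponding markings. For each color, sort all intervals by their marks, breaking ties so that the order within each class is preserved. By Lemma 5, we obtain three linear extensions. They order every incomparable pair within a class in both ways.

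For the fourth extension, mark the first class at the left ends and the second class at the right ends, and break ties in favor of the first class. If $x$ from the first class meets $y$ from the second, then $x$ comes before $y$. The fifth extension is obtained by exchanging the classes. ∎

### 2.2 Construction

Let $M$ be a large integer, fixed in the next subsection, and let $\lambda\ge 100M$ be real. Our two lengths are $6$ and $\lambda$. The letters $k,m,z,a,b$ denote integers.

For a column $k\in[-7,7]$, a row $m\in[1,M]$, and an offset $z\in[-30,30]$, put
$$\pi(k,m,z)=k\lambda+100m+z.$$
These points appear on the line in the lexicographic order of $(k,m,z)$. Let $P$ be the interval order consisting of

- the *long* intervals $I(k,m,z)=[\pi(k,m,z),\,\pi(k+1,m,z)]$ for $k\le 6$, and
- the *short* intervals $J(k,m,a)=[\pi(k,m,a),\,\pi(k,m,a+6)]$ for $a\in[-30,24]$.

### 2.3 Properties of a realizer with four colors

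Informally, $L(k,z)$ below is the set of colors that mark a long interval starting at offset $z$ of column $k$ close to its left end. Similarly, $R(k,z)$ is the set of colors that mark a long interval ending there close to its right end. The numbers $q_e(k,a)$ are the marks of the short intervals in one row.

**Lemma 7.** *Suppose that $M$ is sufficiently large and that $P$ has dimension at most four. Then there are nonempty sets $L(k,z),R(k,z)\subseteq\{1,2,3,4\}$ and real numbers $q_e(k,a)\in[a,a+6]$, defined for $|k|\le6$, $|z|\le30$, $a\in[-30,24]$, and $e\in\{1,2,3,4\}$, with the following properties.*

1. *$|L(k,z)|+|R(k+1,z)|\le 3$ for $k\le5$.*
2. *$R(k,z)\cap L(k,z')\ne\emptyset$ for all $z,z'$.*
3. *If $a\le z\le a+6$, then $q_e(k,a)\le z$ for some $e\in R(k,z)$, and $q_{e'}(k,a)\ge z$ for some $e'\in L(k,z)$.*
4. *If $b\le a+6$, then $q_e(k,b)\le q_e(k,a)$ for some $e$.*

*The required size of $M$ does not depend on $\lambda$.*

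*Proof.* Take markings $p_1,\dots,p_4$ satisfying (1). Label each pair of rows $m<m'$ by the list of all the sets
$$
\begin{aligned}
L(k,z)&=\{e: p_e(I(k,m,z))\le \pi(k,m',30)\},\\
R(k,z)&=\{e: p_e(I(k-1,m',z))\ge \pi(k,m,-30)\},
\end{aligned}
$$
where $|k|\le 6$ and $|z|\le30$. The number of labels is an absolute constant. By Ramsey's theorem, for large $M$ there are rows $m_1<m_2<m_3$ whose three pairs have the same label. We use the sets from this label, so membership in them may be tested on any of the three pairs. Further, put
$$q_e(k,a)=p_e(J(k,m_2,a))-\pi(k,m_2,0).$$

*Property 1.* Write $I_s=I(k,m_s,z)$. If $e\in L(k,z)$, then $p_e(I_2)\le\pi(k,m_3,30)$. If $e\in R(k+1,z)$, then $p_e(I_2)\ge\pi(k+1,m_1,-30)$. Hence, the two sets are disjoint.

By (1), some color $e$ satisfies $p_e(I_3)\le p_e(I_1)$. For this color,
$$p_e(I_1)\ge \ell(I_3)>\pi(k,m_2,30)\qquad\text{and}\qquad p_e(I_3)\le r(I_1)<\pi(k+1,m_2,-30).$$
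The pair $m_1,m_2$ shows that $e\notin L(k,z)$, and the pair $m_2,m_3$ shows that $e\notin R(k+1,z)$.

*Property 2.* Apply (1) to $x=I(k-1,m_3,z)$ and $y=I(k,m_1,z')$. We get a color $e$ with
$$\pi(k,m_1,z')\le p_e(y)\le p_e(x)\le\pi(k,m_3,z).$$
The pair $m_1,m_3$ shows that $e$ belongs to both sets.

*Property 3.* Let $J=J(k,m_2,a)$, $x=I(k-1,m_2,z)$, and $y=I(k,m_2,z)$. By (1), there are colors $e,e'$ with
$$\ell(J)\le p_e(J)\le p_e(x)\le\pi(k,m_2,z)\le p_{e'}(y)\le p_{e'}(J)\le r(J).$$
The pair $m_1,m_2$ shows that $e\in R(k,z)$, and the pair $m_2,m_3$ shows that $e'\in L(k,z)$.

Property 4 is (1) for two short intervals. All the sets are nonempty by Property 2. ∎

Properties 1–4 are symmetric under reflection of the line. Precisely, they also hold for
$$L'(k,z)=R(-k,-z),\qquad R'(k,z)=L(-k,-z),\qquad q'_e(k,a)=-q_e(-k,-a-6).$$

By Property 1, one end of every long interval has only one color. We show next that this shortage spreads from column to column.

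**Lemma 8.** *Assume Properties 1–4. If $|R(k,z)|=1$, where $k\le5$ and $z\le24$, then $|R(k+1,z')|=1$ for all $z'$ with $z<z'\le z+6$.*

*Proof.* Let $R(k,z)=\{e\}$. Property 3 with $a=z$ gives $q_e(k,z)\le z$. By Property 2, $e\in L(k,z')$. If $e$ were the only element of $L(k,z')$, Property 3 would give $q_e(k,z)\ge z'>z$. Hence, $|L(k,z')|\ge2$, and the claim follows from Property 1. ∎

Once the shortage covers a long enough range of offsets, the short intervals there cannot be marked.

**Lemma 9.** *There are no sets and numbers as in Lemma 7 that satisfy Properties 1–4.*

*Proof.* Suppose otherwise. By Property 1, $|L(0,0)|=1$ or $|R(1,0)|=1$. After a reflection if necessary, $|R(k_0,0)|=1$ for some $k_0\in\{0,1\}$. By Lemma 8 and induction on $n\le4$, we have $|R(k_0+n,z)|=1$ for all $z\in[n,6n]$.

Fix the column $k=k_0+4\le 5$ and omit it from the notation. Write $R(z)=\{\gamma(z)\}$ for $z\in[4,24]$. By Property 1, $|L(z)|\le2$ for every $z$.

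*Step 1: the color $\gamma(z)$ is constant.* Let $z\in[10,24]$. By Property 3, there is a color $\mu(z)\in L(z)$ with
$$q_{\mu(z)}(z-6)=z. \tag{2}$$
For each $z'\in[z-6,z-1]$, Property 3 gives $q_{\gamma(z')}(z-6)\le z'<z$, so $\gamma(z')\ne\mu(z)$. Also, $\gamma(z')\in L(z)$ by Property 2. Since $|L(z)|\le2$, the function $\gamma$ is constant on $[z-6,z-1]$.

Consecutive such ranges overlap, so $\gamma$ is constant on $[4,23]$, say equal to $1$. Using Property 3 once more, we obtain
$$q_1(a)=a\ \text{ for } a\in[4,23],\qquad L(z)=\{1,\mu(z)\}\ \text{ and }\ \mu(z)\neq1\ \text{ for } z\in[10,24]. \tag{3}$$

*Step 2: touching short intervals.* For $z\in[10,24]$, Property 4 with $a=z-6$ and $b=z$ gives a color $w(z)$ with
$$q_{w(z)}(z-6)=z=q_{w(z)}(z). \tag{4}$$
By (3), $w(z)\ne1$. We split the seven offsets $z\in[16,22]$ into two groups, according to whether $w(z)=\mu(z)$, and show that each group has at most three members.

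*Step 3: offsets with $w(z)=\mu(z)$.* Let $z<z'$ be two of them. By Property 3 and (3), one of the colors $1,\mu(z')$ satisfies $q_e(z)\ge z'$. However, $q_1(z)=z$ by (3), and $q_{\mu(z)}(z)=z$ by (4). Therefore, $\mu(z')\ne\mu(z)$. As $\mu$ takes values in $\{2,3,4\}$, this group has at most three members.

*Step 4: offsets with $w(z)\ne\mu(z)$.* By (2) and (4), the two colors $\mu(z),w(z)$ mark the interval $[z-6,z]$ at its right end. By (3) and (4), the two colors $1,w(z-6)$ mark it at its left end. These are all four colors, so $w(z-6)$ determines which end each color marks.

Suppose that $z<z'$ are in this group and $w(z-6)=w(z'-6)$. Then
$$q_e(z'-6)-q_e(z-6)=z'-z>0\qquad\text{for every color } e,$$
which contradicts Property 4. As $w$ takes values in $\{2,3,4\}$, this group has at most three members as well.

The two groups cannot cover seven offsets, a contradiction. ∎

### 2.4 Proof of Theorem 1

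The upper bound is Lemma 6. Fix $M$ as in Lemma 7. Given $\rho\ge 100M/6$, construct $P$ with $\lambda=6\rho$. By Lemmas 7 and 9, the dimension of $P$ is at least five. Scaling by $1/6$ gives a representation with lengths $1$ and $\rho$. ∎

## 3 Split semiorders

In this section, we prove Theorems 2 and 3. Both proofs use a description of split semiorders by columns.

### 3.1 Columns of a split semiorder

Take maps $a,f$ as in Definition 1, and put $u=2a$ and $v=2f-1$. The condition $a\le f\le a+1$ becomes $|u-v|\le1$, and
$$x\prec y\iff v(x)+1<u(y)\ \text{ and }\ u(x)+1<v(y). \tag{5}$$

The *column* of an element is $t=\lfloor\min(u,v)\rfloor$. Its *local coordinates* are
$$
(\alpha,\beta)=\begin{cases}(u-t,\ v-t)&\text{if $t$ is even,}\\ (v-t,\ u-t)&\text{if $t$ is odd.}\end{cases}
$$
They satisfy
$$0\le\min(\alpha,\beta)<1\qquad\text{and}\qquad|\alpha-\beta|\le1, \tag{6}$$
and hence $\alpha,\beta<2$. Conversely, every triple $(t,\alpha,\beta)$ with $t\in\mathbb Z$ that satisfies (6) comes from a pair $(u,v)$ with $|u-v|\le1$.

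**Lemma 10.** *Let $x$ lie in column $t$ with local coordinates $(\alpha,\beta)$, and let $y$ lie in column $t+d$ with local coordinates $(\alpha',\beta')$. Then $x\prec y$ if and only if one of the following holds:*

- *$d=1$, $\alpha<\alpha'$, and $\beta<\beta'$;*
- *$d=2$, $\alpha-1<\beta'$, and $\beta-1<\alpha'$;*
- *$d\ge3$.*

*Proof.* If $x\prec y$, then $\min(u(y),v(y))>\min(u(x),v(x))+1$, so $d\ge1$. If $d\ge3$, then $u(x),v(x)<t+2$ and $u(y),v(y)\ge t+3$, so (5) holds. The remaining two cases follow by substitution into (5), as the two columns have different parities for $d=1$ and the same parity for $d=2$. ∎

### 3.2 Proof of Theorem 2

We partition column $t$ into three sets:

- $T_t$, the elements with $\alpha<1$ and $\beta<1$;
- $U_t$, the elements with $\alpha<1\le\beta$;
- $V_t$, the elements with $\beta<1\le\alpha$.

We write $T,U,V$ for their unions over all columns. Whenever we compare elements $x$ and $y$, the symbols $d,\alpha,\beta,\alpha',\beta'$ are as in Lemma 10.

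**The semiorder.** Put $\kappa=\alpha/2$ on $T\cup U$ and $\kappa=(1+\beta)/2$ on $V$, so that $0\le\kappa<1$. Let $<_S$ be the semiorder given by $\psi=t+\kappa$. Then $x<_S y$ if and only if either $d\ge2$, or $d=1$ and $\kappa(x)<\kappa(y)$.

To see that $<_S$ extends $\prec$, let $x\prec y$ with $d=1$. If $x\in V$, then $y\in V$ and $\beta<\beta'$. If $x\notin V$, then either $y\in V$, or $y\notin V$ and $\alpha<\alpha'$. In each case, $\kappa(x)<\kappa(y)$.

**The linear orders.** For every $t$, we define two *blocks* and give each of their elements a *key*.

- The block $G_t=V_{t-1}\cup V_t\cup V_{t+1}\cup T_t\cup T_{t+1}$ has the key $\alpha-1$ on $V_{t-1}\cup V_t$, and the key $\beta$ elsewhere.
- The block $H_t=U_t\cup U_{t+1}\cup U_{t+2}\cup T_{t+2}$ has the key $\beta-1$ on $U_t\cup U_{t+1}$, and the key $\alpha$ elsewhere.

For $c\in\{0,1,2\}$, the blocks with $t\equiv c\pmod3$ partition the poset. The order $<_c$ lists them as
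$$\dots,\ G_t,\ H_t,\ G_{t+3},\ H_{t+3},\ \dots$$
Each block is sorted by increasing key. Among equal keys, higher columns come first, and remaining ties are broken arbitrarily.

We check that $<_c$ extends $\prec$. Let $x\prec y$. If both lie in one block, then Lemma 10 and (6) show that the key of $x$ is smaller than the key of $y$:

| Block | Columns of $x$ and $y$ | Comparison of keys |
|---|---|---|
| $G_t$ | $t-1,\ t$ | $1\le\alpha<\alpha'$, so $y\in V_t$ and $\alpha-1<\alpha'-1$ |
| $G_t$ | $t-1,\ t+1$ | $\alpha-1<\beta'$ |
| $G_t$ | $t,\ t+1$ | $\alpha-1\le\beta<\beta'$ |
| $H_t$ | $t,\ t+1$ | $\beta-1<\beta'-1$ |
| $H_t$ | $t,\ t+2$ | $\beta-1<\alpha'$ |
| $H_t$ | $t+1,\ t+2$ | $\beta-1\le\alpha<\alpha'$ |

Now suppose that $x$ lies in a later block than $y$. The column of $x$ is smaller than that of $y$, which is possible only if $x\in U_t\subseteq H_t$ and $y\in T_{t+1}\cup V_{t+1}\subseteq G_t$. But then $d=1$ and $\beta\ge1>\beta'$, contrary to $x\prec y$.

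**The intersection.** It remains to consider $x<_S y$ with $x\not\prec y$, and to find $c$ with $y<_c x$. Let $t$ be the column of $x$. We have $d\in\{1,2\}$. By the tie-breaking rule, it suffices to find a block containing both elements in which the key of $y$ is at most the key of $x$.

First, let $d=2$. By Lemma 10, there are two cases.

- If $\beta'\le\alpha-1$, then $x\in V$ and $y\notin U$. We use $G_{t+1}$.
- If $\alpha'\le\beta-1$, then $x\in U$ and $y\notin V$. We use $H_t$.

Second, let $d=1$ and $x\in V$. From $\kappa(x)<\kappa(y)$ we get $y\in V$ and $\beta<\beta'$. Hence, $\alpha'\le\alpha$, and we use $G_{t+1}$.

Third, let $d=1$ and $x\notin V$. From $\kappa(x)<\kappa(y)$ we get $\alpha<\alpha'$, whether or not $y\in V$. Hence, $\beta'\le\beta$.

- If $x\in T$, then $y\notin U$. We use $G_t$.
- If $x,y\in U$, we use $H_t$.
- If $x\in U$ and $y\notin U$, then $y\in G_t$ and $x\in H_t$. Thus $y<_c x$ for $c\equiv t\pmod3$.

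Therefore, $\prec$ is the intersection of $<_S$, $<_0$, $<_1$, and $<_2$. ∎

### 3.3 Construction

Let $W_N$ consist of the triples $(t;i,j)$ with a column $t\in\{0,\dots,4\}$ and two integer rows $1\le i<j\le N$. We put $(t;i,j)\prec(t+d;i',j')$ if and only if

- $d=1$, $i<i'$, and $j<j'$; or
- $d=2$ and $i<j'$; or
- $d\ge3$.

Give $(t;i,j)$ the local coordinates $\alpha=j/(N+1)$ and $\beta=1+i/(N+1)$. They satisfy (6), and Lemma 10 yields exactly the relation above. Hence, $W_N$ is a split semiorder.

Only the relative order of rows matters, so any nine rows induce a copy of $W_9$.

### 3.4 Dimension

The idea is that each inner column needs five different colors. Two sort it by the first row, two sort it by the second row, and one more reverses a pair that increases in both rows. With only five colors in total, this forces two incompatible tasks onto the same color.

**Lemma 11.** *For sufficiently large $N$, the dimension of $W_N$ is at least six.*

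*Proof.* Suppose that $<_1,\dots,<_5$ is a realizer. Label each triple of rows $a<b<c$ by the list of the sets
$$
\begin{aligned}
A_t&=\{e:(t+1;a,c)<_e(t;a,b)\}&&(0\le t\le3),\\
B_t&=\{e:(t+1;b,c)<_e(t;a,c)\}&&(0\le t\le3),\\
C_t&=\{e:(t+2;a,b)<_e(t;b,c)\}&&(0\le t\le2).
\end{aligned}
$$
The two elements in each line are incomparable, so these sets are nonempty. By Ramsey's theorem, there are nine rows on which the sets do not depend on the triple. We rename these rows $1,\dots,9$, and we put $C_{-1}=C_3=\emptyset$.

Fix $t\in\{1,2,3\}$. We claim that the four nonempty sets
$$A_{t-1},\qquad A_t\cup C_t,\qquad B_t,\qquad B_{t-1}\cup C_{t-2} \tag{7}$$
are pairwise disjoint and that some color lies in none of them.

Let $x=(t;i,j)$ and $x'=(t;i',j')$ have all their rows in $\{2,4,6,8\}$. If $i<i'$, then every color in the first two sets puts $x$ before $x'$:
$$
\begin{aligned}
e\in A_{t-1}:&\quad x<_e(t-1;i,i+1)\prec x',\\
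e\in A_t:&\quad x\prec(t+1;i',9)<_e x',\\
e\in C_t:&\quad x\prec(t+2;1,i')<_e x'.
\end{aligned}
$$
If $j<j'$, then every color in the last two sets puts $x$ before $x'$:
$$
\begin{aligned}
e\in B_t:&\quad x\prec(t+1;j'-1,j')<_e x',\\
e\in B_{t-1}:&\quad x<_e(t-1;1,j)\prec x',\\
e\in C_{t-2}:&\quad x<_e(t-2;j,9)\prec x'.
\end{aligned}
$$
These two rules order $(t;2,8)$ and $(t;4,6)$ oppositely, so the first two sets are disjoint from the last two. Both rules put $(t;2,4)$ before $(t;6,8)$. As these elements are incomparable, some color lies outside all four sets.

A color common to the first two sets, or to the last two, would give one of the following chains:
$$
\begin{aligned}
e\in A_{t-1}\cap A_t:&\quad (t+1;1,4)<_e(t;1,3)<_e(t-1;1,2),\\
e\in A_{t-1}\cap C_t:&\quad (t+2;1,2)<_e(t;2,4)<_e(t-1;2,3),\\
e\in B_t\cap B_{t-1}:&\quad (t+1;3,4)<_e(t;2,4)<_e(t-1;1,4),\\
e\in B_t\cap C_{t-2}:&\quad (t+1;2,3)<_e(t;1,3)<_e(t-2;3,4).
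\end{aligned}
$$
In each line, the last element is below the first one in $W_N$, which is impossible for a linear extension. This proves the claim.

There are only five colors, so each set in (7) has exactly one element. For $t=1$ this gives $A_1=C_1$, and for $t=3$ it gives $B_2=C_1$. However, $A_1$ and $B_2$ are disjoint by the claim for $t=2$, a contradiction. ∎

### 3.5 Semiorder dimension

**Lemma 12.** *For sufficiently large $N$, the semiorder dimension of $W_N$ is at least four.*

*Proof.* Suppose that $W_N$ is the intersection of three semiorders, given by functions $\psi_1,\psi_2,\psi_3$. Label each triple of rows $a<b<c$ by the nonempty sets
$$C_t=\{e:\psi_e(t+2;a,b)\le\psi_e(t;b,c)+1\}\qquad(0\le t\le2).$$
As before, we pass to nine rows $1,\dots,9$ on which the sets do not depend on the triple. Write $\varphi_e(t,i)=\psi_e(t;i,i+1)$. For $1\le i\le7$, we have
$$\varphi_e(t,i)+1<\varphi_e(t+1,i+1)\qquad\text{for all $e$ and } 0\le t\le3, \tag{8}$$
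$$\varphi_e(t+2,i)\le\varphi_e(t,i+1)+1\qquad\text{for } e\in C_t \text{ and } 0\le t\le 2. \tag{9}$$

Let $e\in C_t$. Starting in column $2$, go once around the cycle of columns $t\to t+1\to t+2\to t$, and raise $i$ by one in each step. Two steps increase $\varphi_e$ by more than one, by (8). The remaining step decreases it by at most one, by (9). Hence,
$$\varphi_e(2,2)+1<\varphi_e(2,5)\qquad\text{for all } e\in C_0\cup C_1\cup C_2. \tag{10}$$
Column $2$ is an antichain, so some index $e$ lies outside $C_0\cup C_1\cup C_2$.

It remains to show that $C_0,C_1,C_2$ are pairwise disjoint. If $e\in C_t\cap C_{t+1}$ with $t\in\{0,1\}$, then (9), (8), and (9) give
$$\varphi_e(t+3,1)\le\varphi_e(t+1,2)+1<\varphi_e(t+2,3)\le\varphi_e(t,4)+1.$$
If $e\in C_0\cap C_2$, then (9), (10), and (9) give
$$\varphi_e(4,1)\le\varphi_e(2,2)+1<\varphi_e(2,5)\le\varphi_e(0,6)+1.$$
Both conclusions are impossible, because an element is below every element that lies at least three columns higher. Thus, there are at least four indices, a contradiction. ∎

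*Proof of Theorem 3.* Take $W_N$ with $N$ large enough for Lemmas 11 and 12. ∎

## 4 Conclusion

The maximum dimension is three for semiorders, five for interval orders with two lengths, and six for split semiorders. The maximum semiorder dimension of a split semiorder is four.

Our examples rely on Ramsey's theorem and are therefore very large. It would be interesting to find small ones. It also remains open to determine the maximum dimension for each prescribed ratio of two lengths, and in particular to find how small a ratio admits dimension five.
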